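# Discrete field theory on a Lie groupoid is calculus on a source fibre

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vankerschaver and Cantrijn characterized the stationary points of a discrete action for fields with values in an arbitrary Lie groupoid. We give a proof consisting of one change of variables and the chain rule. The fields with prescribed values outside a finite set $I$ form the manifold $P^I$, where $P$ is a source fibre, and the field equations say that the partial derivatives of a function on $P^I$ vanish. The proof works for every locally finite mesh. The same change of variables gives their Lie algebroid theorem and their multisymplectic formula, the latter with no assumption on the space of solutions.

## 1. Known results and what is new

The main theorem of Vankerschaver and Cantrijn [VC, Theorem 4.9] states that a groupoid-valued field on the square mesh is stationary if and only if it satisfies a four-term equation at every vertex. (Numbering follows the arXiv version.) It extends the pair groupoid case of Marsden, Patrick and Shkoller [MPS], and the one-dimensional theory of Weinstein [W] and of Marrero, Martín de Diego and Martínez [MMM].

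The only proof I know for a general Lie groupoid is the original one. It proceeds as follows.

1. Edge data are extended to groupoid morphisms, which are then identified with compatible maps between spaces of polygons (Propositions 3.6 and 3.8).
2. Endomorphisms of the groupoid are identified with certain self-maps of its space of polygons (Proposition 4.3).
3. Variations are defined through these self-maps, compared on adjacent faces, and recovered from infinitesimal variations by flows (§4.2.1).
4. The action is expanded on the four faces around a vertex (§4.2.2).

Later treatments cover special cases. For Lie groups, Vankerschaver [V] writes a flat field as $p_x^{-1}p_y$ and derives the reduced equations by substituting the induced constrained variations and reindexing the sum. Casimiro and Rodrigo [CR] treat principal bundles over simplicial complexes. Chacón, Fernández and García [CFG] treat group-valued constraints by Lagrange multipliers, under a regularity hypothesis.

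**What is new.** The contribution is a simpler proof for arbitrary Lie groupoids. One explicit bijection replaces steps 1–3, and step 4 becomes a single application of the chain rule. The whole argument is in Section 3. It uses no flows, brackets, prolongations or multipliers, and no result of the papers above. The method also gives three small improvements on [VC].

- The main theorem holds on any locally finite mesh and for all smooth, finitely supported variations through fields. The special form of the variations is derived rather than imposed.
- The Lie algebroid of [VC, Theorem 3.13] is constructed from ordinary vector fields. The Jacobi identity, which the original proof does not check, is then automatic.
- The multisymplectic formula holds for all solutions of the linearized equations. The hypothesis in [VC, §4.4.2] that the solutions form a manifold is not needed.

**Credit.** Lifting a variational problem to source fibres goes back, in continuous time, to Weinstein [W]; see also [M, LST]. For Lie groups, our change of variables is the one in [V]. Deriving multisymplecticity from $d^2=0$ is the method of [MPS], and linearized solutions are used for this purpose in [CFG].

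## 2. The main theorem

Let $G$ be a Lie groupoid over $Q\subset G$, with source $\alpha$ and target $\beta$. The product $gh$ is defined when $\beta(g)=\alpha(h)$. For $q\in Q$, put
$$P_q=\alpha^{-1}(q),\qquad A_q=T_qP_q .$$
Each $P_q$ is a manifold because $\alpha$ is a submersion. The spaces $A_q$ are the fibres of the Lie algebroid $A$ of $G$.

Left multiplication by $p\in G$ is a diffeomorphism $P_{\beta(p)}\to P_{\alpha(p)}$. We write its derivative as $v\mapsto pv$. In particular,
$$A_{\beta(p)}\longrightarrow T_pP_{\alpha(p)},\quad v\longmapsto pv,\qquad\text{is an isomorphism.}\tag{1}$$
Products of tuples are taken componentwise.

**Lagrangians.** Fix $k\ge2$ and read indices modulo $k$. Let $\mathbb G^k$ be the set of composable tuples $g=(g_1,\dots,g_k)$ whose product is a unit. Dropping $g_k$ identifies it with the manifold of composable $(k-1)$-tuples. A *Lagrangian* is a smooth function $L:\mathbb G^k\to\mathbb R$.

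For $g\in\mathbb G^k$ and $h\in\prod_iP_{\alpha(g_i)}$, put
$$g^h=(h_1^{-1}g_1h_2,\ \dots,\ h_k^{-1}g_kh_1)\in\mathbb G^k .$$
The derivative of $h\mapsto g^h$ at the tuple of units is a linear map
$$\rho_g:\ \bigoplus_iA_{\alpha(g_i)}\longrightarrow T_g\mathbb G^k .$$
This is the map $\mathcal I$ of [VC]. The *$i$th tangent lift* of $v\in A_{\alpha(g_i)}$ is $v^{(i)}_g=\rho_g(0,\dots,v,\dots,0)$, with $v$ in position $i$.

**Fields.** A *mesh* is a set $V$ of vertices together with a set of $k$-tuples $f=(f_1,\dots,f_k)$ of vertices, called *faces*. We assume only that each vertex lies in finitely many faces.

A *field* is a groupoid morphism $\phi:V\times V\to G$, that is, a map satisfying
$$\phi(x,y)\,\phi(y,u)=\phi(x,u).$$
It follows that $\phi(x,x)$ is a unit and that $\phi(y,x)=\phi(x,y)^{-1}$. For a face $f$ and a finite set $U$ of faces, put
$$\phi(f)=\big(\phi(f_i,f_{i+1})\big)_{i=1}^k\in\mathbb G^k,\qquad S_U(\phi)=\sum_{f\in U}L(\phi(f)).$$

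**Variations.** Let $I\subsetneq V$ be finite, and let $U$ be the set of faces meeting $I$. A *variation of $\phi$ supported in $I$* is any family of fields $\phi_t$ such that $\phi_0=\phi$, each $\phi_t(x,y)$ is smooth in $t$, and
$$\phi_t(x,y)=\phi(x,y)\qquad\text{for }x,y\notin I .$$
Such a variation changes no face outside $U$. We call $\phi$ *stationary on $I$* if $\frac{d}{dt}\big|_0S_U(\phi_t)=0$ for all these variations.

**Theorem 1.** *A field $\phi$ is stationary on $I$ if and only if*
$$\mathcal E_u(\phi)\,v:=\sum_{(f,i):\ f_i=u}v^{(i)}_{\phi(f)}(L)=0\qquad\text{for all }u\in I,\ v\in A_{\phi(u,u)} .$$

## 3. Proof of Theorem 1

Choose a vertex $o\notin I$. Put $P=P_{\phi(o,o)}$ and $p_x=\phi(o,x)\in P$. The formulas
$$z_x=\chi(o,x),\qquad \chi(x,y)=z_x^{-1}z_y\tag{2}$$
are mutually inverse. They identify the fields $\chi$ that agree with $\phi$ on $(V\setminus I)^2$ with the maps $z:V\to P$ that agree with $p$ outside $I$. Both formulas are smooth. Hence **the variations supported in $I$ are exactly the smooth curves $z(t)$ through $p|_I$ in the manifold $P^I$.** By (1), their velocities are $\dot z_u(0)=p_uv_u$, where the vectors $v_u\in A_{\phi(u,u)}$, $u\in I$, are arbitrary. Put $v_x=0$ for $x\notin I$.

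For $y_1,\dots,y_k$ in a common source fibre, define
$$\delta(y)=(y_1^{-1}y_2,\ \dots,\ y_k^{-1}y_1)\in\mathbb G^k .$$
Then $\delta(yh)=\delta(y)^h$. Differentiating in $h$ at the units gives
$$T\delta(yw)=\rho_{\delta(y)}(w)=\sum_i(w_i)^{(i)}_{\delta(y)}\qquad\text{for }w_i\in A_{\beta(y_i)}.\tag{3}$$
Under (2) we have $\chi(f)=\delta(z_f)$, where $z_f=(z_{f_1},\dots,z_{f_k})$. The chain rule and (3) therefore give
$$\frac{d}{dt}\Big|_0\sum_{f\in U}L\big(\delta(z_f(t))\big)=\sum_{f\in U}\sum_i(v_{f_i})^{(i)}_{\phi(f)}(L)=\sum_{u\in I}\mathcal E_u(\phi)\,v_u .$$
This vanishes for all choices of the $v_u$ if and only if $\mathcal E_u(\phi)=0$ for every $u\in I$. ∎

## 4. Theorem 1 contains the original statement

Take $V=\mathbb Z^2$, with faces $(x,\ x+e_1,\ x+e_1+e_2,\ x+e_2)$. Each vertex $u$ occurs exactly once in each of the four positions. Let $\tilde g,\check g,g,\hat g$ be the values of $\phi$ on the corresponding faces. Letting $I$ range over all finite sets, Theorem 1 says that $\phi$ is stationary if and only if
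$$v^{(1)}_{\tilde g}(L)+v^{(2)}_{\check g}(L)+v^{(3)}_{g}(L)+v^{(4)}_{\hat g}(L)=0$$
for every $u$ and every $v\in A_{\phi(u,u)}$. This is [VC, Theorem 4.9], where "extremum" means stationary point. The following remarks compare the two descriptions of variations.

**Our variations have the form used in [VC].** Put $h_x(t)=p_x^{-1}z_x(t)$. Then (2) becomes
$$\phi_t(x,y)=h_x(t)^{-1}\,\phi(x,y)\,h_y(t).\tag{4}$$
Here $h_x$ is an arbitrary curve through the unit in $P_{\phi(x,x)}$ if $x\in I$, and is constant otherwise.

**Variations given face by face are among ours.** Suppose that finitely many edge values are varied smoothly, that reversed edges keep inverse values, and that every face stays in $\mathbb G^4$. Two lattice paths with the same ends differ by inserting or deleting backtracks and by exchanging consecutive horizontal and vertical steps. These moves preserve the product of the edge values, so products along paths define a field $\phi_t$. Let $I$ be a box containing the ends of all varied edges. Any two vertices outside $I$ are joined by a path avoiding $I$, so $\phi_t$ is supported in $I$.

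**The curves must be indexed by vertices.** The derivations in [VC, §§4.2.2 and 5.2] vary each vertex independently, as in (4). Their Definition 4.5, however, is worded in terms of the image of the field. Read literally, it allows no nontrivial variation of a constant field, and the "only if" assertion would fail. For example, on the pair groupoid $\mathbb R\times\mathbb R$ with $L(g)=\alpha(g_1)$, every field has $\mathcal E_u(\phi)v=v$. We have therefore used the meaning that those derivations require.

**The Lie–Poisson equations.** These need no separate derivation. Let $G$ be a Lie group, take the faces $(x,\ x+e_1,\ x+e_1+e_2)$, and use $(g_1,g_3)$ as coordinates on $\mathbb G^3$. Let $g,\tilde g,\hat g$ be the values of $\phi$ on the faces having $u$ in positions $1,2,3$. Writing $vg$ for right translation, Theorem 1 reads
$$\partial_3L(g)(g_3v)-\partial_3L(\hat g)(v\hat g_3)+\partial_1L(\tilde g)(\tilde g_1v)-\partial_1L(g)(vg_1)=0 .$$
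This is the equation of [VC, §5.2].

## 5. The companion theorems

We now prove the other two numbered theorems of [VC] and its multisymplectic formula. None of them is needed for Theorem 1.

### 5.1 The Lie algebroid

Let $E\to\mathbb G^k$ be the vector bundle with fibres $E_g=\bigoplus_iA_{\alpha(g_i)}$. It is denoted $P^k\mathbb G$ in [VC]. A tuple $a=(a_1,\dots,a_k)$ of sections of $A$ defines a section
$$X_a(g)=\big(a_i(\alpha(g_i))\big)_i$$
of $E$, and these sections span every fibre.

The bracket of $A$ is that of the left-invariant vector fields $a_i^L(p)=p\,a_i(\beta(p))$. We write $[a,b]=([a_i,b_i])_i$. In any Lie algebroid with anchor $\rho$, the differential of a function $\lambda$ and of a one-form $\eta$ are given by
$$d\lambda(X)=\rho(X)\lambda,\qquad d\eta(X,Y)=\rho(X)\eta(Y)-\rho(Y)\eta(X)-\eta([X,Y]).\tag{5}$$
A bundle map is a *morphism* if its pullback commutes with the differentials.

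Let $PG\to G$ be the bundle with fibres $A_{\alpha(g)}\oplus A_{\beta(g)}$. Its anchor is the derivative of $(h,h')\mapsto h^{-1}gh'$ at the units, and its bracket is componentwise on pairs of sections of $A$. That this is a Lie algebroid [MMM, Theorem 3.1] is also the case $k=2$ of the construction below, since $\mathbb G^2\cong G$.

**Theorem 2** ([VC, Theorem 3.13]). *There is a unique Lie algebroid structure on $E$ for which all the maps*
$$\pi_i:E\to PG,\qquad (g;v)\mapsto(g_i;v_i,v_{i+1}),$$
*are morphisms. Its anchor is $\rho$, and $[X_a,X_b]=X_{[a,b]}$.*

The bracket formula stated in [VC] follows by taking $a$ and $b$ to vanish outside positions $i$ and $i+1$.

*Proof. Construction.* Let $N\subset G^k$ be the manifold of tuples with a common source. It submerses onto $Q$, with fibres $P_q^k$. Call a vector field on $N$ *invariant* if it is tangent to these fibres and is preserved by all the translations
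$$P^k_{\beta(c)}\to P^k_{\alpha(c)},\qquad y\mapsto cy=(cy_1,\dots,cy_k),\qquad c\in G.$$
Invariant vector fields are closed under the Lie bracket.

Since $\delta(cy)=\delta(y)$, each section $X$ of $E$ gives an invariant vector field
$$\widetilde X(y)=y\,X(\delta(y)).$$
Every invariant field $Z$ arises from exactly one section. Indeed, the smooth map
$$\sigma(g)=(\alpha(g_1),\ g_1,\ g_1g_2,\ \dots,\ g_1\cdots g_{k-1})$$
satisfies $\delta(\sigma(g))=g$ and $y=y_1\,\sigma(\delta(y))$. So the section is $X(g)=\sigma(g)^{-1}Z(\sigma(g))$, with the inverse taken componentwise.

We can thus define a Lie bracket on sections by $\widetilde{[X,Y]}=[\widetilde X,\widetilde Y]$. For a function $\lambda$ on $\mathbb G^k$, we have
$$\widetilde{\lambda Y}=(\lambda\circ\delta)\,\widetilde Y,\qquad \widetilde X(\lambda\circ\delta)=(\rho(X)\lambda)\circ\delta,\tag{6}$$
the second identity by (3). These give the Leibniz rule, so $E$ is a Lie algebroid with anchor $\rho$. On each $P_q^k$, the field $\widetilde{X_a}$ is the product vector field $(a_1^L,\dots,a_k^L)$. Hence $[X_a,X_b]=X_{[a,b]}$.

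*Characterization.* Consider any Lie algebroid structure on $E$, with anchor $\rho'$, bracket $[\ ,\ ]'$ and differential $d'$. Functions and one-forms locally generate all forms, so the morphism condition need only be tested on these.

On functions, the condition for $\pi_i$ says that $\rho'$ and $\rho$ have the same $i$th component. It holds for all $i$ exactly when $\rho'=\rho$.

Assume $\rho'=\rho$. The map $\pi_i$ carries $X_a$ to the section $(a_i,a_{i+1})$ of $PG$. So for every one-form $\eta$ on $PG$, the anchor terms of (5) cancel in the difference
$$(\pi_i^*d\eta-d'\pi_i^*\eta)(X_a,X_b)=(\pi_i^*\eta)\big([X_a,X_b]'-X_{[a,b]}\big).$$
The $X_a$ span each fibre, and the $\pi_i$ are jointly injective. Thus all the $\pi_i$ are morphisms if and only if $\rho'=\rho$ and $[X_a,X_b]'=X_{[a,b]}$ for all $a,b$.

Our structure satisfies these conditions, and by the Leibniz rule they determine the bracket of any two sections. ∎

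A form $\eta$ on $E$ defines an ordinary differential form on $P_q^k$ by
$$\widetilde\eta_y(yv,yw,\dots)=\eta_{\delta(y)}(v,w,\dots).$$
For a one-form $\eta$, evaluating (5) on invariant vector fields and using (6) gives
$$\widetilde{d\eta}=d\widetilde\eta,\tag{7}$$
where the right side is the ordinary exterior derivative.

### 5.2 Multisymplecticity

The Poincaré–Cartan forms on $E$ are
$$\theta^i_g(v)=(v_i)^{(i)}_g(L),\qquad \Omega^i=-d\theta^i .$$
By (3), $\widetilde{\theta^i}$ is the partial differential of $L\circ\delta$ in its $i$th variable.

Let $U$ be any finite set of faces, and let $W$ be the set of their vertices. Let $I\subset W$ consist of the vertices all of whose faces lie in $U$. The *boundary* is $B=W\setminus I$.

Suppose that $\mathcal E_u(\phi)=0$ for all $u\in I$. Call $v=(v_x)_{x\in W}$ a *linearized solution* if there are curves $h_x(t)$ through the unit in $P_{\phi(x,x)}$, with $\dot h_x(0)=v_x$, such that the fields (4) on $W\times W$ satisfy
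$$\mathcal E_u(\phi_t)=o(t)\qquad\text{for all }u\in I$$
in a local trivialization of $A^*$. Boundary vertices may move. The first variations of [VC], which are tangent to families of exact solutions, are a special case.

**Theorem 3** (cf. [VC, §4.4.2]). *Any two linearized solutions $v,w$ satisfy*
$$\sum_{f\in U}\ \sum_{i:\ f_i\in B}\Omega^i_{\phi(f)}(v_f,w_f)=0 .$$

*Proof.* Choose any vertex $o$, and put $P=P_{\phi(o,o)}$ and $p_x=\phi(o,x)$. On the finite-dimensional manifold $P^W$, consider
$$s(z)=\sum_{f\in U}L(\delta(z_f)).$$
Write $ds=\varepsilon+\Theta$, where $\varepsilon$ collects the partial differentials at $I$ and $\Theta$ those at $B$. Put $\chi_z(x,y)=z_x^{-1}z_y$ and $\mathrm{pr}_f(z)=z_f$. By (3),
$$\varepsilon_z(z\xi)=\sum_{u\in I}\mathcal E_u(\chi_z)\,\xi_u,\qquad \Theta=\sum_{f\in U}\ \sum_{i:\ f_i\in B}\mathrm{pr}_f^*\,\widetilde{\theta^i}.$$

In coordinates near $p$, write $\varepsilon=\sum_j\varepsilon_j\,dz^j$. The curve $z(t)=p\,h(t)$ has velocity $pv$ and satisfies $\chi_{z(t)}=\phi_t$. Hence $\varepsilon_j(z(t))=o(t)$, so $d\varepsilon_j(pv)=0$. Likewise $d\varepsilon_j(pw)=0$. Since $d^2s=0$,
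$$-d\Theta(pv,pw)=d\varepsilon(pv,pw)=\sum_j(d\varepsilon_j\wedge dz^j)(pv,pw)=0 .$$
By (7), the left side is the sum in the theorem. ∎

The sum runs over all corners at boundary vertices, as in [MPS]. The display in [VC] is indexed by boundary edges and must be read in this sense. Keeping only the corners at which a boundary edge starts would give a false statement. To see this, take the pair groupoid of $\mathbb R$, the Lagrangian $L=q_1q_2$, and the two squares with lower left corners $(0,0)$ and $(1,0)$. The shortened sum is $dq_{0,0}\wedge dq_{1,0}$, which does not vanish on the solutions of $q_{m-1,n}+q_{m+1,n}=0$.

### 5.3 Reduction

For completeness we include the reduction theorem. The argument is that of [VC], with its omitted computation supplied.

**Theorem 4** ([VC, Theorem 5.1]). *Let $\Phi:G\to G'$ be a morphism of Lie groupoids, let $L'$ be a Lagrangian for $G'$, and put $L(g)=L'(\Phi(g_1),\dots,\Phi(g_k))$. If $\Phi\circ\phi$ solves the field equations for $L'$, then $\phi$ solves those for $L$.*

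*Proof.* Apply $\Phi$ to tuples componentwise. Then $\Phi(g^h)=\Phi(g)^{\Phi(h)}$. Composing with $L'$ and differentiating in $h_i$ gives
$$v^{(i)}_g(L)=(T\Phi\,v)^{(i)}_{\Phi(g)}(L').$$
Summing over the corners at $u$ gives $\mathcal E_u(\phi)\,v=\mathcal E'_u(\Phi\circ\phi)(T\Phi\,v)=0$. ∎
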